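\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
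\newcommand{\LL}{L_{\lambda/\mu}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Uniform freeness criteria for Schur modules over singular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be an excellent local domain. We show that there is an
integer $b$, depending only on $R$, with the following property:
if a skew shape $\lambda/\mu$ has at least $b$ columns and the Schur
module $\LL M$ of a finitely generated $R$-module $M$ is nonzero and
torsion free, then $M$ is free in codimension two. Nothing is assumed
about the singularities of $R$ or the projective dimension of $M$.
For tensor powers, this answers a question of Celikbas, Iyengar,
Piepmeyer, and Wiegand for excellent domains of dimension two.
In every dimension we prove a uniform criterion for the freeness of
modules of depth at least $\dim R-1$ over Cohen--Macaulay isolated
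singularities containing a field, with perfect residue field.
Both results come from a theorem, valid over every Noetherian local
domain, that produces torsion in $\LL M$ from a single order ideal of
the first syzygy of $M$.
\end{abstract}

\maketitle

\section*{Introduction}

A module over a regular local ring of dimension $d\ge1$ is free as soon
as its $d$th tensor power is torsion free. This is a theorem of
Auslander \cite{Aus}, completed in the ramified case by Lichtenbaum
\cite{Lic}, and its proof rests on the rigidity of Tor. Over singular
rings, exact criteria for torsion freeness are available when the
projective dimension is at most one. They were found for exterior
powers in \cite{Leb}, for symmetric powers of ideals in \cite{Tch},
and for a large class of Schur modules $\LL M$ by Allahverdi and
Tchernev \cite{AT}, the last two again by means of rigidity. One
consequence of \cite[Theorem 7.8]{AT} is an analogue of Auslander's
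theorem. Suppose that $M$ has projective dimension at most one over a
local domain $R$, and that the number of columns of $\lambda/\mu$ lies
between $\dim R$ and $\rank M$. If $\LL M$ is torsion free, then $M$
is free.

For arbitrary modules over singular rings rigidity is not available,
and tensor products can be torsion free unexpectedly, as the recent
counterexamples \cite{CGI,Pha} to the Huneke--Wiegand conjecture show.
Celikbas, Iyengar, Piepmeyer, and Wiegand \cite{CIPW} showed that
$M^{\otimes n}$ has torsion when $M$ is not free and $n$ exceeds a
bound that depends on $M$. They asked whether Auslander's theorem
survives in the following form.

\begin{question}[\cite{CIPW}]
Let $R$ be a local domain. Is there an integer $b$, depending only on
$R$, such that $M^{\otimes n}$ has nonzero torsion for every nonfree
finitely generated $R$-module $M$ and every $n\ge b$?
\end{question}

In dimension one the answer is yes, because the number of generators
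of an ideal is bounded. To our knowledge the question has been open
for singular rings in general from dimension two on. We study it for
all Schur modules at once, with the number of columns of
$\lambda/\mu$ in the role of $n$.

Our first main result, Theorem~\ref{T:first-main}, holds over every
Noetherian local domain. Let $K$ be the first syzygy of a nonfree
module $M$. The theorem says that a nonzero $\LL M$ has torsion once
the number of columns reaches both the embedding dimension of $R$ and
the number of generators of one order ideal $K^*(a)$, where
$0\ne a\in K$. These numbers do not depend on the way in which $K$ is
embedded in a free module.

Our second main result, Theorem~\ref{T:second-main}, attaches to every
excellent local domain $R$ an integer $b$ such that $M$ is free in
codimension two whenever $\LL M$ is nonzero and torsion free and
$\lambda/\mu$ has at least $b$ columns. In particular, the question
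has a positive answer for all excellent domains of dimension two.
Theorem~\ref{T:isolated} gives freeness in every dimension for modules
of depth at least $\dim R-1$ over a Cohen--Macaulay isolated
singularity that contains a field and has perfect residue field. This
depth condition is what the hypothesis of \cite{AT} becomes when
finiteness of the projective dimension is dropped. We do not settle
the question in full. It remains open in dimension three and higher,
and for two-dimensional domains that are not excellent.

The proofs use no rigidity. A relation with $s$ terms among minimal
generators of $M$ gives an alternating torsion element of
$M^{\otimes s}$. This observation is taken from \cite{CIPW}, and we
extend it to skew shapes. In general $M$ has no short relation. We
therefore perturb the embedding of $K$ in a free module, check that
torsion freeness persists, and find a short relation in the perturbed
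module. The passage to a more generic presentation was suggested by
the rigidity criterion of \cite{Tch}. To bound order ideals we use the
classical fact that the Noether different annihilates Ext modules, see
\cite{Wan,Yos}.

Section~\ref{S:prelim} collects the commutative algebra that we need.
In Section~\ref{S:schur} we recall Schur modules and construct torsion
elements from relations. Section~\ref{S:perturb} treats perturbations
and proves Theorem~\ref{T:first-main}. The uniform bounds on order
ideals are established in Section~\ref{S:order}, and in
Section~\ref{S:torsion} we combine them with
Theorem~\ref{T:first-main} to obtain the freeness criteria.

\section{Preliminaries}\label{S:prelim}

All rings are commutative and Noetherian, and all modules are finitely
generated. For a module $N$ over a local ring, $\nu(N)$ is the minimal
number of generators and $\len N$ is the length. If $P$ is a prime
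with residue field $\kappa(P)$, we put $N(P)=N\otimes\kappa(P)$. Over
a domain one has $\rank N\le\dim N(P)$ for every $P$, and $N$ is
torsion free exactly when it embeds in a free module.

\begin{definition}
Let $K$ be an $R$-module and let $K^*=\Hom_R(K,R)$. The \emph{order
ideal} of an element $a\in K$ is
$K^*(a)=\{\sigma(a)\mid\sigma\in K^*\}$.
\end{definition}

Order ideals commute with flat base change, and a flat local extension
does not change the minimal number of generators of an ideal.

The next lemma lifts torsion freeness from the special member of a
family.

\begin{lemma}\label{L:lift}
Let $(R,\m)$ be a local domain, let $t=t_1,\dots,t_n$ be
indeterminates, and let $D=R[t]_{(\m,t)}$. Let $X$ be a $D$-module
such that $X/(t)X$ is torsion free over $R$ and
$\rank_DX=\rank_RX/(t)X$. Then $X$ is torsion free over $D$.
\end{lemma}

\begin{proof}
The rank cannot drop when a variable is set equal to zero, so all the
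modules $X/(t_i,\dots,t_n)X$ have the same rank. By induction we may
assume that $n=1$. Let $T$ be the torsion submodule of $X$ and let
$\bar X=X/T$. As $t$ is a nonzerodivisor on $\bar X$, the sequence
\[
0\lra T/tT\lra X/tX\lra\bar X/t\bar X\lra0
\]
is exact. We have
$\rank_R\bar X/t\bar X\ge\rank_D\bar X=\rank_RX/tX$. Hence $T/tT$ is a
submodule of rank zero of a torsion-free module, so it vanishes.
Nakayama's lemma gives $T=0$.
\end{proof}

Let $O$ be a local ring, let $z\in O$, and let $N$ be a module with
$\len N/zN<\infty$. We set
\[
\chi(z;N)=\len N/zN-\len(0:_Nz).
\]
This number is nonnegative and additive on short exact sequences, see
\cite[Appendix A]{Ful}.

\begin{lemma}\label{L:herbrand}
Let $O$ be a local ring.
\begin{enumerate}
\item If $z$ is a nonunit with $\len O/zO<\infty$, then
$\nu(I)\le\len O/zO$ for every ideal $I$ of $O$.
\item Suppose that $O$ is excellent of dimension one. There are
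finitely many local homomorphisms $O\to B$ to discrete valuation rings
$B$, whose kernels are the minimal primes of $O$, and positive
integers $d_B$, such that
\[
\chi(z;O)=\sum_Bd_B\,v_B(z)
\]
for all $z$ outside the minimal primes. Here $v_B$ is the valuation of
$B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that
\[
\nu(I)\le\len I/zI=\chi(z;I)+\len(0:_Iz)
\le\chi(z;O)+\len(0:_Oz)=\len O/zO.
\]
For (2), let $B$ run through the localizations at maximal ideals of
the normalizations of the rings $O/\q$, with $\q$ a minimal prime.
The formula is then standard, see \cite[Sections A.2 and A.3]{Ful}.
\end{proof}

We will use two known structure theorems.

\begin{theorem}[Cohen, Gabber]\label{T:cohen}
Let $R$ be an excellent local domain with completion $S$. There is a
regular local subring $A\subseteq S$, with the same residue field,
such that $S$ is finite, torsion free, and generically \'etale over
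$A$.
\end{theorem}

Indeed, $S$ is reduced and equidimensional. If $R$ has characteristic
zero, the assertion follows from Cohen's structure theorem
\cite[\S29]{Mat}. In positive characteristic it is
\cite[Th\'eor\`eme 7.1]{GO}.

\begin{theorem}[Yoshino]\label{T:yoshino}
Let $R$ be an excellent Cohen--Macaulay local ring that contains a
field, has a perfect residue field, and is regular on its punctured
spectrum. Then $R$ has a system of parameters $x_1,\dots,x_d$ such
that, for every maximal Cohen--Macaulay module $K$, multiplication by
each $x_i$ on $K$ factors through a free module.
\end{theorem}

By \cite[Chapter 6]{Yos} or \cite[Chapter 15]{LW}, the completion of
$R$ has a parameter ideal that annihilates $\Ext^1(K,K')$ for all
maximal Cohen--Macaulay modules $K$ and $K'$. To get the form above,
choose a system of parameters of $R$ in that ideal and take for $K'$ a
first syzygy of $K$.

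\section{Schur modules}\label{S:schur}

We follow the conventions of \cite{ABW} and \cite{AT}. Let
$\mu\subsetneq\lambda$ be partitions and put $p_i=\lambda_i-\mu_i$.
Row $i$ of the skew shape $\lambda/\mu$ consists of the boxes $(i,j)$
with $\mu_i<j\le\lambda_i$.

\begin{definition}
The \emph{width} of $\lambda/\mu$ is $W(\lambda/\mu)=\max_ip_i$. We
write $C(\lambda/\mu)$ for the number of nonempty columns of
$\lambda/\mu$. This number is denoted by $l_1$ in \cite{AT}.
\end{definition}

The Schur module $\LL M$ is the cokernel of a natural map
$\square_{\lambda/\mu}$ from a sum of tensor products of exterior
powers of $M$ to
$\wedge^{\lambda/\mu}M=\bigotimes_i\wedge^{p_i}M$. Thus $\LL$ commutes
with base change and preserves surjections.

If $F$ is free, then $\LL F$ is free, its rank depends only on
$\rank F$, and it is nonzero exactly when
$W(\lambda/\mu)\le\rank F$. Moreover, $\LL F$ is the image of the map
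$d_{\lambda/\mu}$ that applies the diagonal
$\wedge^{p_i}F\to F^{\otimes p_i}$ to each row and then multiplies the
entries of each column in the symmetric algebra of $F$. For these
facts see \cite[Section II.2]{ABW}.

\begin{example}\label{E:tensor}
For $\lambda=(n,n-1,\dots,1)$ and $\mu=(n-1,\dots,1,0)$ we get
$\LL M=M^{\otimes n}$. For $\lambda=(n)$ and $\mu=0$ we get
$\LL M=\wedge^nM$. In both cases $C(\lambda/\mu)=n$. A symmetric power
has a single column.
\end{example}

Let $1\le s\le C(\lambda/\mu)$. Mark $s$ boxes that lie in distinct
columns, and let $s_i$ be the number of marked boxes in row $i$. The
diagonal $\wedge^sM\to\bigotimes_i\wedge^{s_i}M$, followed by exterior
multiplication in each row and by the projection onto $\LL M$, gives a
map
\[
\theta_M\colon\ \wedge^sM\otimes\bigotimes_i\wedge^{p_i-s_i}M\lra\LL M
\]
that commutes with base change.

\begin{lemma}\label{L:theta}
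Let $E$ be a vector space with $\dim E\ge W(\lambda/\mu)$, and let
$e_1,\dots,e_s\in E$ be linearly independent. Then
$\theta_E(e_1\wedge\dots\wedge e_s\otimes w)\ne0$ for some $w$.
\end{lemma}

\begin{proof}
We may assume that the field is infinite. Choose a linear form
$u_j\in E^*$ for each column $j$, and define a linear form
$\varepsilon$ on $\wedge^{\lambda/\mu}E$ by
\[
\varepsilon\Bigl(\bigotimes_i\eta_i\Bigr)=
\prod_i\langle\eta_i,\ u_{\mu_i+1}\wedge\dots\wedge u_{\lambda_i}\rangle,
\]
where the brackets denote the determinant pairing. This form is
$d_{\lambda/\mu}$ followed by evaluation of the polynomial in column
$j$ at $u_j$, for all $j$. Hence it factors through $\LL E$.

Let $j_1,\dots,j_s$ be the columns of the marked boxes. For a general
choice of the $u_j$, the forms belonging to any one row are linearly
independent, and $\det\bigl(u_{j_h}(e_g)\bigr)_{g,h}\ne0$. For each
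unmarked box $(i,j)$ choose $f_{ij}\in E$ with
$u_{j'}(f_{ij})=\delta_{jj'}$ for all boxes $(i,j')$ in row $i$. Let
$w_i$ be the exterior product of the vectors $f_{ij}$ of row $i$, and
let $w=\bigotimes_iw_i$.

For $\eta\in\wedge^{s_i}E$, pairing $\eta\wedge w_i$ with the forms of
row $i$ is the same, up to a fixed sign, as pairing $\eta$ with the
forms of the marked boxes of that row. Laplace expansion now gives
\[
\varepsilon\,\theta_E(e_1\wedge\dots\wedge e_s\otimes w)
=\pm\det\bigl(u_{j_h}(e_g)\bigr)\ne0.\qedhere
\]
\end{proof}

For tensor powers, the following way of producing torsion appears in
\cite{CIPW}.

\begin{proposition}\label{P:relation}
Let $D$ be a domain, let $N$ be a $D$-module, and let $P$ be a prime
with $\dim N(P)\ge W(\lambda/\mu)$. Suppose that
\[
x_1n_1+\dots+x_sn_s=0,
\]
where the $x_j\in D$ are not all zero and the $n_j\in N$ are linearly
independent in $N(P)$. If $s\le C(\lambda/\mu)$, then $\LL N$ has
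nonzero torsion.
\end{proposition}

\begin{proof}
Each $x_j$ annihilates $\omega=n_1\wedge\dots\wedge n_s$, so
$\theta_N(\omega\otimes w)$ is a torsion element for every $w$. The
images of the elements $w$ span
$\bigotimes_i\wedge^{p_i-s_i}N(P)$ over $\kappa(P)$. By
Lemma~\ref{L:theta}, one of these torsion elements has nonzero image
in $\LL\bigl(N(P)\bigr)$.
\end{proof}

\section{Perturbations of a presentation}\label{S:perturb}

In this section $(R,\m,k)$ is a local domain with fraction field $Q$,
and
\begin{equation}\label{E:presentation}
0\lra K\overset{\phi}\lra V\lra M\lra0
\end{equation}
is an exact sequence with $V$ free and $\phi(K)\subseteq\m V$. We fix
a basis $e_1,\dots,e_v$ of $V$ and put $r=\rank M$.

\begin{proposition}\label{P:perturb}
Let $D=R[t]_{(\m,t)}$ for a finite set $t$ of indeterminates. Let
$\phi'\colon K\otimes D\to V\otimes D$ be a $D$-linear map that
reduces to $\phi$ modulo $(t)$, and let $M'=\Coker\phi'$. If $\LL M$
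is torsion free over $R$, then $\LL M'$ is torsion free over $D$.
\end{proposition}

\begin{proof}
Since $K\otimes D$ has rank $v-r$, we have $\rank M'\ge r$. Since
$M'/(t)M'=M$, we also have $\rank M'\le r$. Therefore $\LL M'$ has the
same rank as its reduction $\LL M$ modulo $(t)$, and
Lemma~\ref{L:lift} applies.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{T:first-main}
Let $R$ be a local domain, and let $M$ be a nonfree $R$-module with
first syzygy $K$ as in \eqref{E:presentation}. Assume that one of the
following holds:
\begin{enumerate}
\item $K$ has a nonzero free direct summand, and
$C(\lambda/\mu)\ge\edim R$;
\item $K$ has no nonzero free direct summand, and
$C(\lambda/\mu)\ge\nu\bigl(K^*(a)\bigr)$ for some nonzero $a\in K$.
\end{enumerate}
Then $\LL M$ either is zero or has nonzero torsion.
\end{theorem}

\begin{proof}
Suppose that $\LL M$ is nonzero and torsion free. Then it has positive
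rank, so $W(\lambda/\mu)\le r$. As $M$ is not free, $v\ge r+1$. The
images of $e_1,\dots,e_{r+1}$ in $M$ are linearly dependent over $R$
and independent in $M(\m)$, so Proposition~\ref{P:relation} shows that
$C(\lambda/\mu)\le r$.

Let $s=\edim R$ in case (1), and let $s=\nu\bigl(K^*(a)\bigr)$ in case
(2). Then
\[
1\le s\le C(\lambda/\mu)\le r<v.
\]
Take indeterminates $u_{ij}$ for $1\le i\le v$ and $1\le j\le s$, and
put $U_j=\sum_iu_{ij}e_i$. In each case we construct a perturbation
$M'$ that has a relation as in Proposition~\ref{P:relation}. This
contradicts Proposition~\ref{P:perturb}.

Consider case (2) first. Choose $\sigma_1,\dots,\sigma_s\in K^*$ such
that the elements $\sigma_j(a)$ generate $K^*(a)$. The coordinates of
$\phi(a)$ lie in $K^*(a)$, so $\phi(a)=\sum_j\sigma_j(a)m_j$ for some
$m_j\in V$. Let $D=R[u]_{(\m,u)}$ and define
\[
\phi'(z)=\phi(z)+\sum_{j=1}^s\sigma_j(z)U_j\qquad(z\in K).
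\]
In $M'=\Coker\phi'$ we have the relation
\[
\sum_{j=1}^s\sigma_j(a)\,(m_j+U_j)=0,
\]
whose coefficients are not all zero. Let $P=\m D$. Since $K$ has no
free summand, every $\sigma_j$ takes values in $\m$. Hence
$M'(P)=V\otimes k(u)$, which has dimension $v\ge W(\lambda/\mu)$. The
coordinates of the vectors $m_j+U_j$ in this space are algebraically
independent over $k$, and $s\le v$, so these vectors are linearly
independent. This finishes case (2).

In case (1), choose $a\in K$ and $\sigma\in K^*$ with $\sigma(a)=1$,
and let $K'=\Ker\sigma$. Let $x_1,\dots,x_s$ generate $\m$, and write
$\phi(a)=\sum_jx_jm_j$ with $m_j\in V$. Take further indeterminates
$t_1,\dots,t_s$ and let $D=R[t,u]_{(\m,t,u)}$. Define $\phi'$ to be
$\phi$ on $K'$, and set
\[
\phi'(a)=\sum_{j=1}^s(x_j-t_j)(m_j+U_j).
\]
Then $\phi'$ reduces to $\phi$ modulo $(t,u)$, and the displayed sum
is a relation in $M'=\Coker\phi'$ with nonzero coefficients. The ideal
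$P=(x_1-t_1,\dots,x_s-t_s)D$ is prime, with $\kappa(P)=Q(u)$. As
$\phi'(a)$ vanishes modulo $P$, we get
\[
M'(P)=\bigl(V/\phi(K')\bigr)\otimes_RQ(u),
\]
a space of dimension $r+1\ge W(\lambda/\mu)$. Since $s\le r+1$, the
images of the vectors $m_j+U_j$ become linearly independent for
suitable values of the $u_{ij}$ in $Q$. They are therefore linearly
independent over $Q(u)$, and case (1) follows.
\end{proof}

\begin{example}\label{E:sharp}
The bound in (1) is sharp. Let $R$ be regular of dimension $d\ge2$,
let $x_1,\dots,x_d$ generate $\m$, and let $M=R^d/R(x_1,\dots,x_d)$.
By \cite[Theorem 7.8]{AT}, the module $\LL M$ is nonzero and torsion
free for every shape with at most $d-1$ columns. In particular, the
number of columns cannot be replaced by the number of boxes in any of
our results.
\end{example}

\section{Order ideals of syzygies}\label{S:order}

To apply Theorem~\ref{T:first-main} we need elements whose order
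ideals have few generators. We will find them among the elements that
stay indivisible along suitable arcs.

\begin{definition}
Let $R\to B$ be a local homomorphism to a discrete valuation ring with
maximal ideal $\m_B$, and let $K$ be an $R$-module. We write $K_B$ for
the quotient of $K\otimes_RB$ by its torsion submodule. An element
$a\in K$ is \emph{primitive at $B$} if its image in $K_B/\m_BK_B$ is
nonzero.
\end{definition}

If $R$ is a domain and $K$ is nonzero and torsion free, then $K$ has
full support, so $K_B\ne0$. In that case the elements that are not
primitive at $B$ form the preimage of a proper subspace of $K/\m K$.

\begin{lemma}\label{L:primitive}
Let $R\to O\to B$ be local homomorphisms, with $O$ flat over $R$ and
$B$ a discrete valuation ring. Let $K$ be an $R$-module, and let
$c\in O$ be such that multiplication by $c$ on $K\otimes_RO$ factors
through a free $O$-module. If $a\in K$ is primitive at $B$, then the
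image of $c$ lies in $K^*(a)B$.
\end{lemma}

\begin{proof}
The factorization gives $ca=\sum_h\sigma_h(a)z_h$, with
$z_h\in K\otimes O$ and $\sigma_h\in\Hom_O(K\otimes O,O)=K^*\otimes O$.
Thus $ca\in K^*(a)K_B$. The claim follows because $a$ is part of a
basis of the free $B$-module $K_B$.
\end{proof}

The first bound is uniform over all primes of height at most two.

\begin{proposition}\label{P:codim-two}
Let $R$ be an excellent local domain with infinite residue field.
There is an integer $b$ such that the following hold for every prime
$\p$ of $R$ of height one or two.
\begin{enumerate}
\item $\edim R_\p\le b$.
\item Let $0\to K\to V\to M\to0$ be an exact sequence of
$R_\p$-modules with $V$ free, $M$ torsion free, and $K\ne0$. Then
$\nu\bigl(K^*(a)\bigr)\le b$ for some nonzero $a\in K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A\subseteq S=\widehat R$ be as in Theorem~\ref{T:cohen}, and let
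$E$ be the fraction field of $A$. All residue fields of $R$ and of $A$
are infinite. For a torsion-free module $N$ over $A$, or over a
localization of $A$, write $N^\dagger\subseteq N\otimes_AE$ for its
reflexive hull over that ring. If $N$ is an $S$-module, then so is
$N^\dagger$.

Let $(\alpha_i)$ and $(\beta_i)$ be dual bases of the \'etale
$E$-algebra $S_E=S\otimes_AE$ with respect to its trace form. Then
\begin{equation}\label{E:separable}
\sum_i\alpha_i\beta_i=1
\qquad\text{and}\qquad
\sum_iw\alpha_i\otimes\beta_i=\sum_i\alpha_i\otimes w\beta_i
\quad\text{in }S_E\otimes_ES_E
\end{equation}
for all $w\in S_E$. Choose a nonzero $c_0\in A$ such that
$c_0\alpha_i,c_0\beta_i\in S$ for all $i$ and
$c_0S^\dagger\subseteq S$. Let $c=c_0^3$, and let $o$ be the order of
$c$ in the regular local ring $A$. Put
\[
n_1=\nu_A(S),\qquad n_2=\nu_A(S^\dagger/S),\qquad n=n_1+n_2.
\]
We show that $b=n(o+1)+2$ has the required properties.

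\emph{Step 1: proof of {\rm(1)}, and of {\rm(2)} in height one.}
Let $P$ be a minimal prime of $\p S$, let $O=S_P$, and let
$\q=P\cap A$. The map $R_\p\to O$ is flat and local, and $\p O=PO$
because the formal fibers of $R$ are regular. By going down,
$\dim A_\q=\dim O=\height\p$. For every ideal $J$ of $A_\q$ we have
\begin{equation}\label{E:length}
\len O/JO\le n_1\len A_\q/J.
\end{equation}
Taking $J=\q A_\q$ gives $\edim R_\p=\nu(PO)\le2+n_1$, which proves
(1). If $\height\p=1$, then $\q A_\q$ is principal, and by
Lemma~\ref{L:herbrand}(1) every ideal of $O$ is generated by $n_1$
elements. The same is then true in $R_\p$. From now on we assume that
$\height\p=2$.

\emph{Step 2: multiplication by $c$ on $K\otimes O$ factors through a
free module.}
Let $V_0$ be the $R$-span of a basis of $V$, let $M_0$ be its image in
$M$, and let $K_0$ be the kernel of $V_0\to M_0$. Put
$N=K_0\otimes_RS_\q$, where $S_\q=S\otimes_AA_\q$. Then
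$N_P=K\otimes O$. As $M_0$ embeds in a free $R$-module,
$M_0\otimes S_\q$ is torsion free over $A_\q$. Consequently
\[
c_0N^\dagger\subseteq(N\otimes_AE)\cap(V_0\otimes S_\q)=N.
\]
The ring $A_\q$ is regular of dimension two, so $N^\dagger$ is free
over it. Let $(z_h)$ be a basis, and let $(f_h)$ be the dual basis,
extended to $N\otimes_AE$. Define
\[
\sigma_h\colon N\lra S_\q,\qquad
\sigma_h(z)=\sum_if_h(c_0\alpha_iz)\,c_0\beta_i.
\]
The second identity in \eqref{E:separable} shows that $\sigma_h$ is
$S_\q$-linear. The first one gives
\[
\sum_h\sigma_h(z)\,c_0z_h=c_0^3\sum_i\beta_i\alpha_iz=cz .
\]
Since $c_0z_h\in N$, localizing at $P$ yields the factorization.

\emph{Step 3: choice of $a$.}
By the Zariski--Nagata theorem \cite[(38.3)]{Nag}, the order of $c$ in
$A_\q$ is at most $o$. The residue field of $A_\q$ is infinite, so
there is a regular parameter $y$ of $A_\q$ whose initial form does not
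divide that of $c$. Then
\begin{equation}\label{E:order}
\len A_\q/(c,y)\le o.
\end{equation}
The ring $\bar O=O/yO$ has dimension one. By \eqref{E:length} and
\eqref{E:order}, the element $c$ lies in none of its minimal primes,
and $\chi(c;\bar O)\le n_1o$.

Consider the finitely many maps $\bar O\to B$ given by
Lemma~\ref{L:herbrand}(2). A vector space over the infinite field
$\kappa(\p)$ is not a finite union of proper subspaces, so there is an
$a\in K$ that is primitive at every $B$. Let $I=K^*(a)$. By Step 2 and
Lemma~\ref{L:primitive}, we have $0\ne cB\subseteq IB$ for every $B$.
Avoiding finitely many proper subspaces of $I/\p I$, we find an
$f\in I$ with $fB=IB$ for every $B$. Thus $v_B(f)\le v_B(c)<\infty$
for all $B$. Hence $f$ lies in no minimal prime of $\bar O$, and
\begin{equation}\label{E:chi}
\chi(f;\bar O)\le\chi(c;\bar O)\le n_1o.
\end{equation}

\emph{Step 4: the number of generators of $I$.}
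Let $O^\dagger=(S^\dagger)_P$ and $G=O^\dagger/O$. The module $G$ has
finite length and is killed by $c$, so \eqref{E:order} gives
$\len(0:_Gy)=\len G/yG\le n_2o$. Since $(S^\dagger)_\q$ is free over
$A_\q$, the element $y$ is a nonzerodivisor on $O^\dagger$, and
$O^\dagger/yO^\dagger$ has no nonzero submodule of finite length. The
exact sequence
\[
0\lra(0:_Gy)\lra\bar O\lra O^\dagger/yO^\dagger
\]
then shows that the finite length module $(0:_{\bar O}f)$ has length
at most $n_2o$. Together with \eqref{E:chi} this gives
$\len O/(f,y)\le no$.

If $f$ is a unit, then $\nu(I)=1$. Otherwise
Lemma~\ref{L:herbrand}(1), applied to the ring $O/fO$ and the element
$y$, gives $\nu(IO/fO)\le no$. In both cases
$\nu(I)=\nu(IO)\le no+1\le b$.
\end{proof}

The second bound holds in any dimension.

\begin{proposition}\label{P:mcm}
Let $R$ be a Cohen--Macaulay local domain of dimension $d\ge1$ with
infinite residue field $k$. Let $x=x_1,\dots,x_d$ be a system of
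parameters, and put $e=\len R/(x)$ and $n=\edim R$. Let $K$ be a
nonzero maximal Cohen--Macaulay module on which multiplication by each
$x_i$ factors through a free module. Then
$\nu\bigl(K^*(a)\bigr)\le2d^2ne^3$ for some nonzero $a\in K$.
\end{proposition}

\begin{proof}
Let $\ell=\rank K$, and suppose first that $\ell\ge d$. Choose a
surjection $R^q\to K$. Over the fraction field of $R$ it defines a
point of the Grassmannian of rank $\ell$ quotients of $R^q$. Let $Y$
be the closure of this point, and let $\mathcal Q$ be the universal
quotient bundle on $Y$. Then $Y\to\Spec R$ is projective and
birational, and $\mathcal Q$ is a quotient of $K\otimes\mathcal O_Y$.

By the dimension inequality, the closed fiber $Y_0$ has dimension at
most $d-1$. The bundle $\mathcal Q|_{Y_0}$ is generated by $k^q$ and
has rank $\ell>\dim Y_0$. The pairs consisting of a point of $Y_0$ and
a section in $k^q$ that vanishes there thus form a scheme of dimension
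less than $q$. As $k$ is infinite, some $a\in K$ gives a section of
$\mathcal Q$ with no zeros on $Y_0$.

Let $B$ be a discrete valuation ring that dominates $R$ and has the
same fraction field. The map $\Spec B\to\Spec R$ lifts to $Y$, and the
pullback of $\mathcal Q$ is $K_B$. So $a$ is primitive at $B$, and
Lemma~\ref{L:primitive} gives $(x)\subseteq IB$, where $I=K^*(a)$. By
the valuative criterion \cite[Section 6.8]{HS}, the ideal $(x)$ lies
in the integral closure of $I$. If $I=R$, there is nothing more to
prove. Otherwise $I$ is $\m$-primary of multiplicity at most $e$, and
it has a reduction $J$ generated by $d$ elements. Since $R$ is
Cohen--Macaulay, $\len R/J$ equals the multiplicity of $I$. Therefore
$\nu(I)\le d+\len I/J\le d+e\le2d^2ne^3$.

Now suppose that $\ell<d$. Every order ideal of $K$ is a quotient of
$K^*$, so it is enough to bound $\nu(K^*)$. We have
$\nu(K)\le\len K/(x)K=\ell e$. The first syzygy of $K$ is zero or
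maximal Cohen--Macaulay of rank at most $\ell e$, so it is generated
by $\ell e^2$ elements. With $R_j=R/(x_1,\dots,x_j)$, it follows that
\[
\len\Hom(K,R_d)\le\ell e^2
\qquad\text{and}\qquad
\len\Ext^1(K,R_d)\le\ell e^3.
\]
Each $x_j$ annihilates $\Ext^1(K,-)$. Hence $\Ext^1(K,R_{j-1})$ embeds
in $\Ext^1(K,R_j)$, and the sequence
\[
0\lra\Hom(K,R_{j-1})\otimes R/(x_j)\lra\Hom(K,R_j)
\lra\Ext^1(K,R_{j-1})\lra0
\]
is exact. The module on the right has length at most $\ell e^3$, and
$\dim_k\Tor_1(N,k)\le n\len N$ for every module $N$ of finite length.
Tensoring with $k$ therefore gives
\[
\nu\bigl(\Hom(K,R_{j-1})\bigr)\le\nu\bigl(\Hom(K,R_j)\bigr)+n\ell e^3.
\]
Summing over $j$ we get $\nu(K^*)\le\ell e^2+dn\ell e^3\le2d^2ne^3$.
\end{proof}

\section{Torsion freeness of Schur modules}\label{S:torsion}

For a local domain $(R,\m)$ and an indeterminate $z$, let
$R(z)=R[z]_{\m[z]}$. This is a faithfully flat local extension with
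infinite residue field, and it is excellent if $R$ is. Extension to
$R(z)$ preserves heights of primes, depth, and torsion freeness, and
it detects freeness at each prime of $R$.

Here is our second main result.

\begin{theorem}\label{T:second-main}
For every excellent local domain $R$ there is an integer $b$ with the
following property. Let $M$ be an $R$-module, and let $\lambda/\mu$ be
a skew shape with at least $b$ columns. If $\LL M$ is nonzero and
torsion free, then $M_\p$ is free for every prime $\p$ of height at
most two.
\end{theorem}

\begin{proof}
After replacing $R$ by $R(z)$ we may take $b$ from
Proposition~\ref{P:codim-two}. Suppose that $N=M_\p$ is not free for
some prime $\p$ of height at most two. Then $\p\ne0$, and the
$R_\p$-module $\LL N$ is nonzero and torsion free. In particular
$\nu(N)\ge W(\lambda/\mu)$. Let $T$ be the torsion submodule of $N$
and let $\bar N=N/T$.

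If $\bar N$ is free, then $N=\bar N\oplus T$ with $T\ne0$, so some
minimal generator of $N$ is a torsion element. This contradicts
Proposition~\ref{P:relation} with $s=1$.

Hence $\bar N$ is not free. The surjection $\LL N\to\LL\bar N$ is an
isomorphism over the fraction field, so its kernel is torsion and must
vanish. Thus $\LL\bar N$ is nonzero and torsion free. Let $K$ be the
first syzygy of $\bar N$. By Proposition~\ref{P:codim-two} we have
$\edim R_\p\le b$, and $\nu\bigl(K^*(a)\bigr)\le b$ for some nonzero
$a\in K$. So one of the two hypotheses of
Theorem~\ref{T:first-main} holds for $\bar N$, which is a
contradiction.
\end{proof}

In view of Example~\ref{E:tensor}, this answers the question of
\cite{CIPW} for excellent domains of dimension two.

\begin{corollary}\label{C:surfaces}
Let $R$ be an excellent local domain of dimension at most two. There
is an integer $b$ such that, for every nonfree $R$-module $M$ and
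every $n\ge b$, the module $M^{\otimes n}$ has nonzero torsion, and
$\wedge^nM$ either is zero or has nonzero torsion.
\end{corollary}

In dimension three we obtain the same conclusion with reflexivity in
place of torsion freeness.

\begin{corollary}\label{C:threefolds}
Let $R$ be an excellent local domain of dimension three that contains
a prime element. There is an integer $b$ such that an $R$-module $M$
is free whenever $\LL M$ is nonzero and reflexive for some shape with
at least $b$ columns.
\end{corollary}

\begin{proof}
Let $x$ be a prime element, and choose $b$ so that
Theorem~\ref{T:second-main} holds for both $R$ and $R/(x)$. Then $M$
is locally free on the punctured spectrum of $R$. Since $R/(x)$ is a
domain of dimension two, $\depth R\ge2$, and therefore
$\depth\LL M\ge2$. So the module $\LL(M/xM)=\LL M/x\LL M$ is nonzero,
has positive depth, and is locally free on the punctured spectrum of
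$R/(x)$. It is thus torsion free over $R/(x)$, and $M/xM$ is free by
Theorem~\ref{T:second-main}. As $M$ is free at the prime $(x)$, we get
$\nu(M)=\rank M/xM=\rank M$, so $M$ is free.
\end{proof}

Our last theorem holds in all dimensions.

\begin{theorem}\label{T:isolated}
Let $R$ be an excellent Cohen--Macaulay local domain that contains a
field, has a perfect residue field, and is regular on its punctured
spectrum. There is an integer $b$ with the following property. Let $M$
be an $R$-module with $\depth M\ge\dim R-1$, and let $\lambda/\mu$ be
a skew shape with at least $b$ columns. If $\LL M$ is nonzero and
torsion free, then $M$ is free.
\end{theorem}

\begin{proof}
We may assume that $d=\dim R\ge1$. Let $x$ be a system of parameters
as in Theorem~\ref{T:yoshino}, let $e=\len R/(x)$, let $n=\edim R$,
and put $b=2d^2ne^3$. Suppose that $M$ is not free. Its first syzygy
$K$ is nonzero and maximal Cohen--Macaulay, so multiplication by each
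$x_i$ on $K$ factors through a free module. These properties, and the
numbers $d$, $e$, and $n$, are unchanged by extension to $R(z)$. Over
$R(z)$, Proposition~\ref{P:mcm} gives a nonzero element whose order
ideal is generated by $b$ elements. Since also $n\le b$,
Theorem~\ref{T:first-main} applies to $M\otimes R(z)$ and gives a
contradiction.
\end{proof}

\begin{remark}
Theorem~\ref{T:isolated} applies to all maximal Cohen--Macaulay
modules and, in dimension three, to all reflexive modules. Together
with Theorem~\ref{T:second-main}, it reduces the question of
\cite{CIPW} for the three-dimensional rings of
Theorem~\ref{T:isolated} to modules of depth at most one that are free
on the punctured spectrum. The first syzygy of such a module is not
maximal Cohen--Macaulay, and the arguments of Section~\ref{S:order}
give no bound on its order ideals. We do not know the answer in that
case.
\end{remark}

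\end{document}
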